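\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ocsp}{\textup{OCSP}}
\newcommand{\ccsp}{\textup{CCSP}}
\newcommand{\ret}{\textup{ret}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\Wone}{\textup{W[1]}}

\title{A simpler proof of the dichotomies for constraint satisfaction
parameterized by solution size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finite constraint language, closed under substitution of
constants, on a finite domain with a distinguished value $0$. Bulatov and Marx
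proved that finding a satisfying assignment with exactly $k$ nonzero variables
is either fixed-parameter tractable or W[1]-hard. They also proved that, if the
number of occurrences of each nonzero value is prescribed, the problem is either
fixed-parameter tractable or \textsc{Biclique}-hard. We give a short,
self-contained proof of both theorems, with the same tractability criteria. The
main new step is a monotonicity inequality for the weights of sets of values,
which replaces the most delicate part of the original hardness proof.
\end{abstract}

\section{Introduction}

An instance of the constraint satisfaction problem (CSP) asks for values for a
set of variables such that given tuples of variables lie in given relations. If
the relations come from a fixed finite language $\Gamma$, the problem is either
in P or NP-complete. This is due to Schaefer \cite{Schaefer} for two values, and
to Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk} for all finite domains.

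A different classification arises when we ask for an assignment in which exactly
$k$ variables differ from a distinguished value $0$. Exhaustive search takes time
$n^{O(k)}$, and the question is whether the problem is fixed-parameter tractable
(FPT), that is, solvable in time $f(k)n^{O(1)}$. Marx \cite{Marx} answered this
for the Boolean domain in terms of a property called weak separability. Bulatov
and Marx \cite{BM} treated arbitrary finite domains, for two problems. In
$\ocsp(\Gamma)$ only the number $k$ of nonzero variables is prescribed. In
$\ccsp(\Gamma)$ the number of occurrences of every nonzero value is prescribed.
Lin \cite{Lin} later proved that \textsc{Biclique} is W[1]-hard, which settled
the cases that \cite{BM} had shown to be \textsc{Biclique}-hard. The algorithmic
ideas of \cite{Marx,BM} have been reused for CSPs with few variables
\cite{JLVW}, but we know of no other proof of the two classifications.

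\medskip
\textbf{Results.} We give a new proof of the two main theorems of \cite{BM}.

\begin{theorem}\label{th:size-intro}
Let $\Gamma$ be finite and closed under substitution of constants. Then
$\ocsp(\Gamma)$ is \textup{FPT} or \Wone-hard.
\end{theorem}

\begin{theorem}\label{th:card-intro}
Let $\Gamma$ be finite and closed under substitution of constants. Then
$\ccsp(\Gamma)$ is \textup{FPT} or \textsc{Biclique}-hard.
\end{theorem}

We also obtain the explicit criteria of \cite{BM} (Theorems~\ref{th:size}
and~\ref{th:card}). The only hardness result that the proof takes from the
literature is the W[1]-hardness of \textsc{Multicolored Clique}. In particular,
Lin's theorem is not used.

The framework is that of Bulatov and Marx. Multivalued morphisms, the four types
of values, components, cores, gadgets made of bags, and recoverability all come
from \cite{BM}. So do, in substance, the elementary lemmas of
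Sections~\ref{sec:ws}--\ref{sec:comp}, Lemmas~\ref{lem:sound} and~\ref{lem:core},
the algorithm of Section~\ref{sec:size-alg}, and the reductions in
Lemmas~\ref{lem:produced}, \ref{lem:semi} and~\ref{lem:self}. Everything we need
is proved here. The main simplifications are the following.

\begin{itemize}
\item For cardinality constraints, one must show that the gadgets used by a
solution can be mapped back to their intended values. In \cite{BM} this takes
three nested claims and a double induction. We show instead that a morphism read
off a gadget cannot decrease the weight of a set of values without creating a
$0$. It follows in a few lines that an idempotent power of this morphism contains
the identity (Lemma~\ref{lem:key}).

\item For size constraints, \cite{BM} gives three reductions for regular values,
depending in part on whether sums of endomorphisms are again endomorphisms. The
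last of them uses a sum with minimal image. Minimizing over \emph{all} such sums
at the outset leaves a single argument (Lemma~\ref{lem:patch}).

\item The algorithms work with the largest frequent subdomain, which is closed
for an immediate reason. A solution on the core is extended by one exchange
argument, with no further induction on the domain (Section~\ref{sec:card-alg}).
\end{itemize}

In addition, one construction serves for all the W[1]-hardness proofs, and
semiregular values are treated once for both problems. The case analysis that
places a counterexample in one or two components is replaced by the choice of a
smallest counterexample.

\medskip
\textbf{Organization.} Section~\ref{sec:prelim} defines the problems, and
Section~\ref{sec:prop} develops the tools common to both. Sections~\ref{sec:size}
and~\ref{sec:card} prove the classifications, each giving the algorithm first and
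then the hardness proof. Section~\ref{sec:examples} has two examples.

\section{Preliminaries}\label{sec:prelim}

Fix a finite set $D\ni0$ and a finite set $\Gamma$ of relations on $D$, of arity
at most $r$, where $r\ge1$. A \emph{constraint} applies a relation of $\Gamma$ to
a tuple of variables, with repetitions allowed. The \emph{size} of a tuple or
assignment is its number of nonzero entries. An instance of $\ocsp(\Gamma)$
consists of variables, constraints and an integer $k$. A \emph{solution} is a
satisfying assignment of size exactly $k$. An instance of $\ccsp(\Gamma)$ also has
a map $\pi:D\setminus\{0\}\to\mathbb N$ with sum $k$, and a solution must use
each $d\ne0$ exactly $\pi(d)$ times. The parameter is $k$ in both problems.

A \emph{subdomain} is a set $E$ with $0\in E\subseteq D$, and
$E^+=E\setminus\{0\}$. A tuple is \emph{over} $E$ if all its entries lie in $E$.
Tuples $\bs,\bt$ of equal length are \emph{disjoint} if no coordinate is nonzero
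in both. Their sum $\bs+\bt$ then has the nonzero entries of both; we say that it
\emph{extends} $\bs$ and that $\bs$ is a \emph{part} of it. The same terms apply
to assignments. The assignment $\delta_{v,d}$ is $d$ at $v$ and $0$ elsewhere.

\subsection{Closures and 0-validity}

We assume throughout that $\Gamma$ is \emph{closed under substitution of
constants}: fixing some coordinates of a relation of $\Gamma$ to constants, and
deleting these coordinates, gives a relation of $\Gamma$. A relation is
\emph{0-valid} if it contains the zero tuple $\bz$. Let $\Gamma_0$ be the set of
0-valid relations of $\Gamma$. If $R\in\Gamma_0$, then substituting zeros into
$R$, or substituting the nonzero entries of a tuple $\bs\in R$, gives a relation
of $\Gamma_0$. In particular, we may write the constant $0$ in place of a variable
in a constraint.

Our algorithms handle $\Gamma$, while our hardness proofs use only $\Gamma_0$. The
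results therefore also cover the languages $\Gamma_0$, which are the
cc0-languages of \cite{BM}.

\subsection{Reductions}

Hardness is with respect to parameterized many-one reductions \cite{FG}.
\textsc{Biclique} asks whether a bipartite graph has a complete bipartite subgraph
with $\ell$ vertices on each side, with parameter $\ell$. It lies in W[1], so
every W[1]-hard problem is \textsc{Biclique}-hard. \textsc{Multicolored Clique}
asks whether a properly $\ell$-colored graph has a clique of size $\ell$. It is
W[1]-hard with parameter $\ell$ \cite{FHRV}.

A \emph{selection instance} is a loopless directed graph $G$ whose vertices are
partitioned into \emph{classes} $V_1,\dots,V_p$. There are two kinds.
\begin{itemize}
\item In a \emph{union} instance, there is an arc from each vertex to every other
vertex of its class. A set of vertices is \emph{feasible} if it spans no arc.
\item In a \emph{difference} instance, a set is \emph{feasible} if no arc leaves it.
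\end{itemize}
A \emph{transversal} has exactly one vertex in each class. We require of both
kinds that, if some feasible set has size $p$, then some transversal is feasible.

\begin{lemma}\label{lem:source}
For either kind of selection instance, deciding whether there is a feasible
transversal is \Wone-hard with parameter $p$.
\end{lemma}

\begin{proof}
We reduce from \textsc{Multicolored Clique} with $\ell\ge2$. For a union instance,
complement the graph and replace each edge by two opposite arcs. For a difference
instance, put $z=\binom\ell2+1$. Replace each vertex by a directed cycle of length
$z$, and each edge by a new vertex with arcs into the cycles of its two ends.
There is a class for each color and position on the cycle, and one for each pair
of colors, so $p=\ell z+\binom\ell2$. A clique gives a feasible transversal.
Conversely, a feasible set of size $p$ consists of at most $\ell$ whole cycles,
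and hence of at least $\binom\ell2$ edges between the corresponding vertices. It
therefore gives a clique.
\end{proof}

\section{Properties of constraints}\label{sec:prop}

In this section, relations are taken from $\Gamma_0$ and instances use only
$\Gamma_0$, unless we say otherwise.

\subsection{Weak separability}\label{sec:ws}

\begin{definition}
A \emph{counterexample} is a triple $(R,\bs,\bt)$ such that $\bs,\bt$ are
disjoint, $\bt\in R$, and exactly one of $\bs$ and $\bs+\bt$ is in $R$. It is a
\emph{union} counterexample if $\bs\in R$, and a \emph{difference} counterexample
if $\bs+\bt\in R$. A subdomain $E$ is \emph{weakly separable} if there is no
counterexample with $\bs,\bt$ over $E$. A value $d$ is weakly separable if
$\{0,d\}$ is.
\end{definition}

An \emph{atom} of an instance is a nonzero satisfying assignment none of whose
proper nonzero parts is satisfying. If $E$ is weakly separable, then disjoint sums
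and differences of satisfying assignments over $E$ are satisfying. The satisfying
assignments over $E$ are then exactly the sums of disjoint atoms over $E$.

For an instance with parameter $k$, put $M=(r|D|)^k$. For $d\in E^+$, let
$X(E,d)$ be the set of variables that take the value $d$ in some satisfying
assignment over $E$ of size at most $k$.

\begin{lemma}\label{lem:search}
Each variable is nonzero in at most $M$ atoms of size at most $k$. These atoms and
the sets $X(E,d)$ can be computed in fpt time.
\end{lemma}

\begin{proof}
Let $k\ge1$ and start from $\delta_{v,d}$. While the current assignment has size
less than $k$ and violates a constraint, branch over all ways of making one zero
variable of that constraint nonzero. The search tree has at most $(r|D|)^{k-1}$
leaves. Every satisfying assignment of size at most $k$ with value $d$ at $v$
extends a satisfying leaf. So every such atom is a leaf, and $v\in X(E,d)$ if and
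only if some satisfying leaf is over $E$. We recognize the atoms by trying all
their parts.
\end{proof}

\begin{lemma}\label{lem:pack}
If $E$ is weakly separable, then in both problems the existence of a solution over
$E$ can be decided in fpt time.
\end{lemma}

\begin{proof}
Group the atoms over $E$ of size at most $k$ according to how often they use each
value. Keep $kM$ atoms of each group, or the whole group if it is smaller. Suppose
that a solution, written as a sum of atoms, uses a discarded atom. Its other atoms
occupy fewer than $k$ variables, and so meet fewer than $kM$ atoms of size at most
$k$. The discarded atom can thus be exchanged for a kept atom of its group. Hence
it suffices to try all sets of kept atoms, whose number depends only on $k$.
\end{proof}

\subsection{Morphisms}

A \emph{(multivalued) morphism} from a subdomain $E$ to a subdomain $F$ assigns a
nonempty set $\phi(a)\subseteq F$ to each $a\in E$, so that $\phi(0)=\{0\}$ and
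\[
\phi(\bt):=\phi(t_1)\times\dots\times\phi(t_n)\subseteq R
\quad\text{for all $R\in\Gamma_0$ and all $\bt=(t_1,\dots,t_n)\in R$ over $E$.}
\]
If $F=E$, it is a morphism \emph{of} $E$. A \emph{homomorphism} is a single-valued
morphism. We write $\phi(S)=\bigcup_{a\in S}\phi(a)$, and $\psi\phi$ for the
composition in which $\phi$ is applied first. Compositions of morphisms are
morphisms. So is any map \emph{contained} in a morphism $\phi$, that is, obtained
by shrinking the sets $\phi(a)$ to nonempty subsets. A subdomain $E$ is
\emph{closed} if every homomorphism from $E$ to $D$ has its image in $E$.

\begin{lemma}\label{lem:subst}
Let $\bs,\bs+\bt\in R$, and let $\phi$ be a morphism defined on the entries of
$\bt$. Then $\bs+\bt'\in R$ for every $\bt'\in\phi(\bt)$.
\end{lemma}

\begin{proof}
Substitute the nonzero entries of $\bs$ into $R$. The resulting relation is in
$\Gamma_0$, so $\phi$ preserves it.
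\end{proof}

The following notions are relative to a subdomain $E$.

\begin{definition}
Let $c,d\in E^+$. We say that $c$ \emph{produces} $d$ if the map that sends $c$ to
$\{0,d\}$ and all other values to $\{0\}$ is a morphism of $E$. The value $d$ is
\emph{produced} if some value produces it. It is
\begin{itemize}
\item \emph{regular} if no morphism $\phi$ of $E$ has $\{0,d\}\subseteq\phi(c)$
for any $c$;
\item \emph{semiregular} if it is neither regular nor produced;
\item \emph{self-producing} if it is produced, and produces every value that
produces it;
\item \emph{degenerate} if it is produced, but is not self-producing.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:types}
Let $b,c\in E^+$.
\begin{enumerate}
\item Production is transitive. A self-producing value produces itself, and a
degenerate value is produced by a nondegenerate one.
\item If $c$ is produced and $c\mapsto b$ is a homomorphism on $\{0,c\}$, then $b$
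is produced.
\item Let $b\in\phi(c)$ for a morphism $\phi$ of $E$. If $b$ is regular, then so
is $c$. If $b$ produces itself, then $c$ produces $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transitivity and (2) follow by composition, and the rest of (1) follows from
transitivity and finiteness. For (3), if $\{0,c\}\subseteq\psi(c')$, then
$\{0,b\}\subseteq\phi\psi(c')$. If $\psi$ shows that $b$ produces itself, then
$\psi\phi(c)=\{0,b\}$, and $0\in\psi\phi(a)$ for all $a$.
\end{proof}

\subsection{Components}\label{sec:comp}

For a subdomain $K\subseteq E$, the map $\ret_K$ fixes $K$ and sends the rest of
$E$ to $0$. We call $K$ a \emph{component} of $E$ if $\ret_K$ is a homomorphism.
(Unlike \cite{BM}, we include $0$ in components.) Components are closed under
intersection, by composition. They are also closed under union: given $\bt\in R$,
apply Lemma~\ref{lem:subst} with $\phi=\ret_{K'}$ to the decomposition
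$\bt=\ret_K(\bt)+\bt'$. Let $C(a)$ be the smallest component containing $a$. If
$a$ produces itself, then $C(a)=\{0,a\}$.

A morphism from a component $K$ to $E$ extends to a morphism of $E$, by applying
$\ret_K$ first. We make this extension without comment. It shows that for
$a,b\in K^+$, the set $C(a)$ and the statement that $a$ produces $b$ are the same
in $K$ as in $E$.

\begin{lemma}\label{lem:local}
If $E$ is not weakly separable, then there are $a_1,a_2\in E^+$ and a
counterexample $(R,\bs,\bt)$ with $\bs$ over $C(a_1)$ and $\bt$ over $C(a_2)$. If
it is a difference counterexample, then $a_1=a_2$.
\end{lemma}

\begin{proof}
Take a counterexample over $E$ with $\bs+\bt$ of minimum size. Both tuples are
nonzero. No proper nonzero part $\bs'$ of $\bs$ is in $R$. Otherwise
$\bs'+\bt\in R$ by minimality, and substituting the nonzero entries of $\bs'$
leaves a smaller counterexample.

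Let $a_1$ be a nonzero entry of $\bs$ and put $\rho=\ret_{C(a_1)}$, so that
$\rho(\bs)\ne\bz$. In the union case $\rho(\bs)\in R$, so $\rho(\bs)=\bs$; the
same argument applies to $\bt$ by symmetry. In the difference case
$\rho(\bs)\notin R$, whereas $\rho(\bt),\rho(\bs+\bt)\in R$. So
$(R,\rho(\bs),\rho(\bt))$ is a counterexample, and by minimality it equals
$(R,\bs,\bt)$.
\end{proof}

\subsection{Multivalued morphism gadgets}

Let $G$ be a selection instance and $L$ a subdomain, and let $w(x,b)$ be a positive
integer for each $1\le x\le p$ and $b\in L^+$. We define an instance $I(G,L,w)$.
Each vertex $u\in V_x$ has, for each \emph{label} $b\in L^+$, its own \emph{bag} of
$w(x,b)$ variables. A \emph{copy at $u$} of a tuple over $L$ is obtained by
replacing each nonzero entry $b$ by any variable from the bag of $u$ labeled $b$.
For every $R\in\Gamma_0$ we impose $R$ on the following tuples:
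\begin{enumerate}
\item[(G1)] every copy of $\bt$ at $u$, for every vertex $u$ and every $\bt\in R$
over $L$;
\item[(G2)] every sum of a copy of $\bs$ at $u$ and a copy of $\bt$ at $v$, where
$(u,v)$ is an arc and $\bs,\bt$ are disjoint tuples over $L$ with
\[
\bs,\bt\in R\ \text{ if $G$ is a union instance},\qquad
\bt,\bs+\bt\in R\ \text{ if $G$ is a difference instance}.
\]
\end{enumerate}
Put $\pi(b)=\sum_x w(x,b)$ for $b\in L^+$ and $\pi(b)=0$ otherwise, and let
$k=\sum_b\pi(b)$. For $\ocsp$ we omit $\pi$. The numbers $w(x,b)$ will not depend
on the arcs or class sizes of $G$, so $k$ is a function of $p$ and the
construction takes fpt time.

A feasible transversal gives a solution: the variables of its vertices receive
their labels, and all other variables receive $0$. So by Lemma~\ref{lem:source},
\emph{to prove \Wone-hardness it suffices to show that a solution yields a
feasible set of size $p$.}

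Given a satisfying assignment, let $\phi_u(b)$ be the set of values in the bag of
$u$ labeled $b$, and put $\phi_u(0)=\{0\}$. By (G1), $\phi_u$ is a morphism from
$L$ to $D$. We say that $E\supseteq L$ \emph{covers} $L$ if each value of $L$ is in
the image of a homomorphism $h$ from $E$ to $L$. If a closed subdomain $E$ covers
$L$, then the morphisms $\phi_uh$ show that every satisfying assignment is
over~$E$.

A vertex $u$ is \emph{recoverable} on a subdomain $K\subseteq L$ if there is a
morphism $\beta$, defined at least on $\phi_u(K)$, with $b\in\beta\phi_u(b)$ for
all $b\in K$.

\begin{lemma}\label{lem:sound}
Let $(R,\bs,\bt)$ be a counterexample of the same kind as $G$, with $\bs$ over
$K_1\subseteq L$ and $\bt$ over $K_2\subseteq L$. In a satisfying assignment, let
$u$ be recoverable on $K_1$, and let $(u,v)$ be an arc. In the union case, $v$ is
not recoverable on $K_2$. In the difference case, $\phi_v(K_2)\ne\{0\}$.
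\end{lemma}

\begin{proof}
Choose $\bs'\in\phi_u(\bs)$ with $\bs\in\beta(\bs')$. In the difference case, if
$\phi_v(K_2)=\{0\}$, then (G2) gives $\bs'\in R$. Hence $\bs\in R$, a
contradiction. In the union case, suppose that $v$ is recoverable on $K_2$ and
choose $\bt'\in\phi_v(\bt)$ in the same way. Then $\bs',\bs'+\bt'\in R$ by (G1) and
(G2), so $\bs'+\bt\in R$ by Lemma~\ref{lem:subst}. Since $\bt\in R$, the same lemma
gives $\bs+\bt\in R$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:sound}
In this setting, suppose that for $i=1,2$ we can choose in each class a vertex
that is recoverable on $K_i$. In the difference case, suppose also that $K_1=K_2$
and that $\phi_v(K_1)=\{0\}$ for all vertices $v$ except one in each class. Then
the chosen vertices form a feasible transversal.
\end{corollary}

\begin{proof}
The two vertices chosen in a class coincide. In the union case this is
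Lemma~\ref{lem:sound}, as they would otherwise be joined by an arc. In the
difference case it holds because a recoverable vertex has $\phi_u(K_1)\ne\{0\}$.
Now apply Lemma~\ref{lem:sound} to the arcs starting at chosen vertices.
\end{proof}

For regular values we use the following bag sizes.

\begin{lemma}\label{lem:weights}
Let $q=2^{m+1}+1$ and $w_i=2^iq^{m-i}$ for $1\le i\le m$.
\begin{enumerate}
\item If $A,B$ are integer combinations of $w_1,\dots,w_j$ and
$A\le B+\sum_{i>j}w_i$, then $A\le B$. In particular, $w_j>\sum_{i>j}w_i$.
\item If $\sum n_iw_i=\sum\epsilon_iw_i$ with $n_i\in\mathbb N$ and
$\epsilon_i\in\{0,1\}$, then $n_i=\epsilon_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), both $A$ and $B$ are multiples of $q^{m-j}$, and
$\sum_{i>j}w_i<q^{m-j}$. For (2), let $j$ be least with $n_j\ne\epsilon_j$. Cancel
the earlier terms and reduce modulo $2^{j+1}$. This shows that $n_j-\epsilon_j$ is
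even, and hence at least $2$. Then $2w_j\le\sum_{i>j}w_i$, contrary to (1).
\end{proof}

\subsection{Frequent instances}

A subdomain $E$ is \emph{frequent} for an instance if $|X(E,d)|>k^3M$ for every
$d\in E^+$.

\begin{lemma}\label{lem:frequent}
To show that $\ocsp(\Gamma)$ or $\ccsp(\Gamma)$ is \textup{FPT}, it suffices to
solve the following problem in fpt time: given an instance using only $\Gamma_0$
and a closed frequent subdomain $E$, decide whether there is a solution over $E$.
\end{lemma}

\begin{proof}
Take an instance using $\Gamma$, with $k\ge1$; the case $k=0$ is trivial. We
either find that it has a solution, or find a set $B$ of variables, of size
bounded in terms of $k$, such that every solution is nonzero somewhere on $B$. In
the latter case we try all ways of substituting a nonzero value for one variable
of $B$, decrease $k$ (and $\pi$) accordingly, and recurse. The recursion has depth
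at most $k$.

If some constraint is not 0-valid, let $B$ be the set of its variables. Otherwise
start with $E=D$ and $B=\emptyset$. While some $d\in E^+$ has $|X(E,d)|\le k^3M$,
add $X(E,d)$ to $B$ and delete $d$ from $E$. The final $E$ is frequent. It contains
every frequent subdomain, because $X(E,d)$ is monotone in $E$. A homomorphic image
of a frequent subdomain is frequent, so $E$ is closed. We can therefore test for a
solution over $E$. Any other solution uses a deleted value, and it takes the
earliest deleted of its values only on variables of $B$.
\end{proof}

\section{Classification for size constraints}\label{sec:size}

A \emph{contraction} of $E$ to $F\subseteq E$ is a homomorphism from $E$ to $F$
that sends nonzero values to nonzero values. Theorem~\ref{th:size-intro} follows
from the next statement.

\begin{theorem}\label{th:size}
Suppose that every closed subdomain has a weakly separable produced value or a
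contraction to a weakly separable subdomain. Then $\ocsp(\Gamma)$ is \textup{FPT}.
Otherwise $\ocsp(\Gamma_0)$ is \Wone-hard.
\end{theorem}

In \cite{BM}, the absence of such a contraction of $E$ is expressed differently:
$E$ has a contraction $h$ to some $F$ that is not weakly separable and has no
contraction to a proper subset. The two conditions are equivalent. In one
direction, take a contraction with smallest image. In the other, let $g$ be any
contraction of $E$. Then $hg$ permutes $F$, so $g$ has a homomorphism as a left
inverse on $F$, and $g$ maps a counterexample over $F$ to a counterexample.

\subsection{The algorithm}\label{sec:size-alg}

Let $E$ be closed and frequent, as in Lemma~\ref{lem:frequent}. Suppose that $c$
produces a weakly separable value $d$ in $E$. Then $\delta_{v,d}$ is satisfying for
every $v\in X(E,c)$, and the sum of $k$ such assignments is a solution. Otherwise
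$E$ has a contraction to a weakly separable $F$. Contractions preserve size, so
there is a solution over $E$ if and only if there is one over $F$, and
Lemma~\ref{lem:pack} applies.

\subsection{Hardness}

Let $E$ be closed, with no weakly separable produced value and no contraction to a
weakly separable subdomain. The three lemmas below cover all cases and complete
the proof of Theorem~\ref{th:size}. Whenever a counterexample has been chosen, $G$
is a selection instance of the same kind.

\subsubsection{Degenerate and self-producing values}

\begin{lemma}\label{lem:produced}
If $E$ has a produced value, then $\ocsp(\Gamma_0)$ is \Wone-hard.
\end{lemma}

\begin{proof}
For $a,b\in D^+$, write $a\to b$ if $a\mapsto b$ is a homomorphism on $\{0,a\}$.
This relation is reflexive and transitive. If $a$ is produced in $E$, then $E$
covers $\{0,a\}$. In that case $a\to b$ implies that $b\in E$, as $E$ is closed,
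and that $b$ is produced, by Lemma~\ref{lem:types}(2). So we can choose a produced
$a$ such that $a\to b$ always implies $b\to a$.

There is a counterexample over $L=\{0,a\}$. Use $I(G,L,w)$ with bags of size $1$.
In a solution exactly $p$ vertices are nonzero, and each is recoverable on $L$ by
the choice of $a$. By Lemma~\ref{lem:sound} they form a feasible set.
\end{proof}

\subsubsection{Semiregular values}

The next lemma will also be used in Section~\ref{sec:card}. In it, $E$ may be any
subdomain.

\begin{lemma}\label{lem:semi}
If $E$ has a semiregular value, then $\ccsp(\Gamma_0)$ is \Wone-hard. If moreover
$E$ is closed and has no produced value, then $\ocsp(\Gamma_0)$ is \Wone-hard.
\end{lemma}

\begin{proof}
Call a value of $E^+$ \emph{solid} if it is not produced. A \emph{witness} is a
morphism $\phi$ of $E$ with $\{0,d\}\subseteq\phi(c)$ for some $c$ and some solid
$d$. Choose a witness that sends as many values as possible to $\{0\}$. Shrink it
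so that $\phi(c)=\{0,d\}$ and $\phi$ is single-valued elsewhere. Let $h$ be the
homomorphism contained in $\phi$ with $h(c)=0$. Then $E$ covers
$L=\phi(E)=h(E)\cup\{d\}$.

Let $G$ be a difference instance. Say that $L$ has $n$ solid values other than $d$.
Their bags are \emph{large}, of size $z=p|D|+1$, and all other bags have size $1$.
Thus $k<(pn+1)z$. In either problem, a solution of $I(G,L,w)$ is over $E$ and gives
solid values to exactly $pnz+p$ variables. It has the following properties.
\begin{enumerate}
\item[(i)] A bag with a produced label contains no solid value, by
Lemma~\ref{lem:types}(2).
\item[(ii)] If a large bag of $u$ contains a solid value, then it contains no $0$.
Otherwise $\phi_uh$ would be a better witness, since it also sends $c$ to $\{0\}$.
\item[(iii)] If the bag of $u$ labeled $d$ contains a solid value, then no bag of
$u$ contains $0$. Otherwise $\phi_u$ contains a homomorphism $g$ with $g(d)$ solid
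and $g(b)=0$ for some $b\in L^+$, and $g\phi$ would be a better witness.
\end{enumerate}
By (ii), at most $pn$ large bags contain solid values. So by (i), at least $p$
vertices have a solid value in the bag labeled $d$. By (iii), each of them has
$k/p$ nonzero variables. Hence there are exactly $p$ of them, and all other
vertices are entirely zero.

These $p$ vertices form a feasible set. Indeed, suppose that $(u,v)$ is an arc,
$\phi_u(d)=\{d'\}$ with $d'$ solid, and $v$ is entirely zero. Let $R\in\Gamma_0$ and
let $\bt\in R$ be over $E$. Let $\bs$ have $d$ at any subset of the coordinates
where $\bt$ has $c$, and $0$ elsewhere. Both $h(\bt)$ and $\bs+h(\bt)$ lie in
$\phi(\bt)\subseteq R$. Applying (G2) to $\bs$ and $h(\bt)$ shows that $\bs$, with
$d'$ in place of $d$, is in $R$. So $c$ produces $d'$, a contradiction.
\end{proof}

\subsubsection{Regular values}

Consider a family of homomorphisms from $F$ to $F'$ such that each value of $F^+$
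has a nonzero image under exactly one of them. We call their sum a
\emph{patchwork} from $F$ to $F'$, and the homomorphisms its \emph{pieces}. A
patchwork need not be a homomorphism. The identity is a patchwork. A composition
of patchworks is a patchwork, whose pieces are the compositions of their pieces.

\begin{lemma}\label{lem:patch}
If every value of $E^+$ is regular, then $\ocsp(\Gamma_0)$ is \Wone-hard.
\end{lemma}

\begin{proof}
Let $\gamma$ be a patchwork from $E$ to $E$ whose image $L$ is as small as
possible. Its pieces show that $E$ covers $L$. If $L$ were weakly separable, then
$\gamma$ would be a homomorphism, and so a contraction of $E$ to $L$. Hence
Lemma~\ref{lem:local} applies to $L$. It gives a counterexample and components
$K_i=C(a_i)$ of $L$.

Use $I(G,L,w)$, where the $w(x,b)$ are the numbers of Lemma~\ref{lem:weights} with
$m=p|L^+|$, in any order. A solution is over $E$. No bag contains both $0$ and a
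nonzero value, since composing $\phi_u$ with a piece of $\gamma$ would show that
value not to be regular. So by Lemma~\ref{lem:weights}(2), in each class and for
each label, exactly one vertex has a nonzero bag with that label.

Fix a class, and choose a homomorphism $g_u$ contained in $\phi_u$ for each of its
vertices. These are the pieces of a patchwork $g$ from $L$ to $E$. The patchwork
$\gamma g\gamma$ has image $\gamma g(L)\subseteq L$, so by minimality $\gamma g$
permutes $L$. Take $N\ge1$ with $(\gamma g)^N=\textup{id}_L$. Then
$\beta=(\gamma g)^{N-1}\gamma$ is a patchwork with $\beta g=\textup{id}_L$.

Let $\beta_j$ denote the pieces of $\beta$. Each $\beta_jg_u$ is a homomorphism that
sends every value to itself or to $0$, so the values it fixes form a component of
$L$. The one that fixes $a_i$ therefore fixes $K_i$. The corresponding vertex $u$ is
recoverable on $K_i$. Its bags with labels in $K_i^+$ are nonzero, so those of all
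other vertices in the class are zero. Corollary~\ref{cor:sound} gives a feasible
transversal.
\end{proof}

\section{Classification for cardinality constraints}\label{sec:card}

The \emph{core} of a subdomain $E$ is the smallest component containing all its
nondegenerate values. Since components are closed under union, it consists of $0$
and the sets $C(a)$ with $a$ nondegenerate. We say that $E$ \emph{is a core} if it
equals its core.

\begin{lemma}\label{lem:core}
The core $K$ of $E$ is a core. Every value of $E\setminus K$ is produced in $E$ by a
value of $K$.
\end{lemma}

\begin{proof}
As $K$ is a component, each nondegenerate value $a$ of $E$ is nondegenerate in $K$
and has the same $C(a)$ there. The second statement follows from
Lemma~\ref{lem:types}(1).
\end{proof}

Theorem~\ref{th:card-intro} follows from the next statement.

\begin{theorem}\label{th:card}
If every subdomain that is a core is weakly separable, then $\ccsp(\Gamma)$ is
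\textup{FPT}. Otherwise $\ccsp(\Gamma_0)$ is \textsc{Biclique}-hard.
\end{theorem}

In \cite{BM}, values of $E^+$ that occur in no tuple of $\Gamma_0$ over $E$ are
discarded. This affects neither criterion. Such a value is weakly separable,
produces every value, and is produced only by values of the same sort. So it
cannot belong to a subdomain that witnesses hardness in Theorem~\ref{th:size}
or~\ref{th:card}.

\subsection{The algorithm}\label{sec:card-alg}

Let $E$ be frequent, as in Lemma~\ref{lem:frequent}. We may assume that $\pi$
vanishes outside $E$, as otherwise there is no solution over $E$. The core $K$ of
$E$ is weakly separable by Lemma~\ref{lem:core}. Use Lemma~\ref{lem:pack} to decide
whether some satisfying assignment $f$ over $K$ uses each $d\in K^+$ exactly
$\pi(d)$ times. A solution over $E$ gives such an $f$ by applying $\ret_K$. We show
conversely that any such $f$ extends to a solution over $E$.

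List the missing values as $d_1,\dots,d_m\in E\setminus K$, with multiplicities, and
let $c_j\in K$ produce $d_j$. We choose atoms $g_1,\dots,g_m$ over $K$, of size at
most $k$ and disjoint from $f$ and from each other, such that $g_j$ takes the value
$c_j$ at some variable $v_j$. This can be done greedily. Every variable of
$X(E,c_j)$ takes the value $c_j$ in an atom over $K$ of size at most $k$, as we see
by applying $\ret_K$ and decomposing into atoms. The at most $k^2$ variables
already in use meet at most $k^2M$ such atoms. These atoms occupy at most
$k^3M<|X(E,c_j)|$ variables, so a suitable atom remains.

As $K$ is weakly separable, \emph{every subfamily of $f,g_1,\dots,g_m$ has a
satisfying sum}. This property survives when $g_j$ is replaced by
$\delta_{v_j,d_j}$. Indeed, let $g$ be the sum of some of the other members. Both
$g$ and $g+g_j$ are satisfying, and $c_j$ produces $d_j$, so
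$g+\delta_{v_j,d_j}$ is satisfying by Lemma~\ref{lem:subst}. After $m$
replacements, the sum of the whole family is a solution.

\subsection{Hardness}

Let $E$ be a core that is not weakly separable. Types and components refer to $E$.
Take $(R,\bs,\bt)$ and $a_1,a_2$ from Lemma~\ref{lem:local}, and put $K_i=C(a_i)$.
Each $a_i$ lies in $C(a)$ for some nondegenerate $a$, and we may replace it by $a$.
If $a_1$ or $a_2$ is now semiregular, Lemma~\ref{lem:semi} finishes the proof. So
assume that each $a_i$ is regular or self-producing.

If $a_1\ne a_2$, then we have a union counterexample, and we may also assume for
$\{i,j\}=\{1,2\}$ that
\begin{equation}\label{eq:apart}
\text{$a_i\notin K_j$, and no value of $K_j$ produces $a_i$.}
\end{equation}
To see this, let $i=2$ by symmetry. If $a_2\in K_1$, replace $a_2$ by $a_1$. If
$c\in K_1$ produces $a_2$, then $a_2$ is self-producing, so $K_2=\{0,a_2\}$ and
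$a_2$ produces $c$. Let $\bt'$ be $\bt$ with $c$ in place of $a_2$. Then
$\bt'\in R$, and $\bs+\bt'\notin R$ by Lemma~\ref{lem:subst}. This is a
counterexample over $K_1$, so we can again take $a_2=a_1$.

Put $L=K_1\cup K_2$, which is a component. In the instances below $\pi$ vanishes
outside $L$, so all solutions are over $L$. Lemmas~\ref{lem:self}
and~\ref{lem:regular} complete the proof of Theorem~\ref{th:card}.

\subsubsection{Self-producing values}

\begin{lemma}\label{lem:self}
If $a_1$ and $a_2$ are self-producing, then $\ccsp(\Gamma_0)$ is
\textsc{Biclique}-hard.
\end{lemma}

\begin{proof}
Here $K_i=\{0,a_i\}$. If $a_1=a_2$, use $I(G,L,w)$ with bags of size $1$. The $p$
nonzero vertices of a solution have the value $a_1$, so they are recoverable on
$L$. They form a feasible set by Lemma~\ref{lem:sound}.

If $a_1\ne a_2$, take a \textsc{Biclique} instance with sides $A_1,A_2$ and
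parameter $\ell$. Each $u\in A_i$ is a variable, regarded as a bag labeled $a_i$,
and we impose (G1) on it for the tuples over $K_i$. For all nonadjacent $u\in A_1$
and $v\in A_2$, impose $R$ on the sum of the copy of $\bs$ at $u$ and the copy of
$\bt$ at $v$. Put $\pi(a_1)=\pi(a_2)=\ell$. By Lemma~\ref{lem:types}(3) and
\eqref{eq:apart}, a variable of $A_i$ cannot take the value $a_j$ with $j\ne i$. It
may take $0$ or $a_i$, and the remaining constraints say precisely that nonadjacent
$u,v$ are not both nonzero. So the solutions correspond to the bicliques.
\end{proof}

The case $a_1\ne a_2$ of this lemma is the only one in which we do not prove
W[1]-hardness directly. By Lin's theorem \cite{Lin} it is W[1]-hard as well.

\subsubsection{Regular values}

By symmetry, it remains to treat the case that $a_1$ is regular. Order the pairs
$(x,b)$, for $1\le x\le p$ and $b\in L^+$, in two blocks. The first block contains
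the pairs with $b$ regular, and the second contains the rest. Sort each block by
increasing $x$, and for equal $x$ put the labels $a_1,a_2$ before the others. Let
the $w(x,b)$ be the numbers $w_1,w_2,\dots,w_m$ of Lemma~\ref{lem:weights}, in this
order. For $S\subseteq L^+$ we write $w_x(S)=\sum_{b\in S}w(x,b)$ and
$\pi(S)=\sum_xw_x(S)$.

\begin{lemma}\label{lem:key}
Let $a\in\{a_1,a_2\}$ be regular and let $K=C(a)$. In any solution of the $\ccsp$
instance $I(G,L,w)$, every class $V_x$ has a vertex $u_x$ that is recoverable on $K$
and satisfies $\phi_{u_x}(K^+)\subseteq K^+$.
\end{lemma}

\begin{proof}
Apply $\ret_K$ to the solution. It suffices to prove the conclusion for the new
assignment, because a bag that now contains no $0$ has not changed. The new
assignment is satisfying, is over $K$, and uses each $b\in K^+$ exactly $\pi(b)$
times. Let $U$ be the set of regular values in $K^+$.

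\smallskip
\emph{Choosing the vertices.} A bag that contains a value of $U$ contains no $0$,
and its label is regular by Lemma~\ref{lem:types}(3). The total size $\Sigma$ of
these bags therefore satisfies $\pi(U)\le\Sigma\le\pi(U)+\pi(K^+\setminus U)$. Here
$\Sigma$ and $\pi(U)$ are sums of weights from the first block, and
$\pi(K^+\setminus U)$ is a sum of distinct weights from the second. So
$\Sigma=\pi(U)$ by Lemma~\ref{lem:weights}(1). By Lemma~\ref{lem:weights}(2), each
class $V_x$ has a vertex $u_x$ whose bag labeled $a$ is one of these bags. Let
$\phi_x$ be the restriction of $\phi_{u_x}$ to $K$. It is a morphism of $K$, and
$0\notin\phi_x(a)$.

\smallskip
\emph{The largest reflexive morphism.} Call a morphism $\psi$ of $K$
\emph{reflexive} if $b\in\psi(b)$ for all $b$. The composition of two reflexive
morphisms contains both of them. So there is a largest reflexive morphism $\Psi$,
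and $\Psi\Psi=\Psi$. (It is the analogue for languages of substitutability of
values \cite{Freuder}.) We have $0\notin\Psi(b)$ for all $b\in K^+$. For $b=a$ this
holds by regularity, and for $b\ne a$ it holds because $K\setminus\{b\}$ is not a
component. Call $T\subseteq K^+$ \emph{stable} if $\Psi(T)=T$. In particular, $K^+$
is stable.

We prove by induction on $x$ that \emph{$u_x$ is recoverable on $K$, and
$\phi_x(T)\subseteq T$ for every stable $T$}. Put $\theta=\Psi\phi_x$.

\smallskip
\emph{The weight inequality.} We claim that, for $S\subseteq K^+$,
\begin{equation}\label{eq:mono}
0\notin\theta(S)\quad\Longrightarrow\quad w_x(S)\le w_x(\theta(S)).
\end{equation}
The set $T=\theta(S)$ is stable. The bags of $u_x$ with labels in $S$ contain only
values from $T$. By induction, so do the bags of $u_1,\dots,u_{x-1}$ with labels in
$T$. Only $\pi(T)$ variables have values in $T$, so
\begin{equation}\label{eq:count}
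w_x(S)\le w_x(T)+\sum_{y>x}w_y(T).
\end{equation}
Apart from $w_x(T\cap U)$, all weights on the right come after those of the pairs
$(x,b)$ with $b$ regular. So Lemma~\ref{lem:weights}(1) gives
$w_x(S\cap U)\le w_x(T\cap U)$. Next apply \eqref{eq:count} to $S\setminus U$, whose
image under $\theta$ lies in $T\setminus U$ by Lemma~\ref{lem:types}(3). The terms
with $y>x$ now come after all pairs $(x,b)$, so in the same way
$w_x(S\setminus U)\le w_x(T\setminus U)$. Adding the two inequalities proves
\eqref{eq:mono}. Since $\theta(0)=\{0\}$, iteration shows that \eqref{eq:mono} also
holds for every power of $\theta$.

\smallskip
\emph{An idempotent power.} By \eqref{eq:apart} and the order of the pairs,
$w(x,a)>w_x(K^+\setminus\{a\})$. As $0\notin\theta(a)$, it follows from
\eqref{eq:mono} that $a\in\theta(a)$. There are finitely many morphisms of $K$, so
some power $\eta=\theta^N$ with $N\ge1$ satisfies $\eta\eta=\eta$.

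Suppose that $0\notin\eta(b)$. Then $\eta$ maps $\eta(b)\cup\{b\}$ onto $\eta(b)$, so
\eqref{eq:mono} forces $b\in\eta(b)$. Thus every $\eta(b)$ contains $b$ or $0$. This
means that $\eta$ contains $\ret_{K'}$ for $K'=\{b\in K:b\in\eta(b)\}$. So $K'$ is a
component containing $a$, and $K'=K$. Hence $\eta=(\theta^{N-1}\Psi)\phi_x$ is
reflexive, which shows that $u_x$ is recoverable on $K$.

Finally, let $T$ be stable. Since $\eta$ is reflexive, it is contained in $\Psi$, and
so $\eta(T)=T$. In particular no $\theta^j(T)$ with $j\le N$ contains $0$, and
\[
w_x(T)\le w_x(\theta(T))\le\dots\le w_x(\theta^N(T))=w_x(T).
\]
Distinct sets have distinct weights, so $\theta(T)=T$. Therefore
$\phi_x(T)\subseteq T$, which completes the induction.
\end{proof}

\begin{lemma}\label{lem:regular}
If $a_1$ is regular, then $\ccsp(\Gamma_0)$ is \Wone-hard.
\end{lemma}

\begin{proof}
Take a solution of $I(G,L,w)$, and let $u_1,\dots,u_p$ be given by
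Lemma~\ref{lem:key} for $a_1$. We check the hypotheses of
Corollary~\ref{cor:sound}. If $a_1=a_2$, then $L=K_1$ and the vertices $u_x$ account
for all $k$ nonzero variables, so all other vertices are entirely zero. If
$a_1\ne a_2$, we are in the union case, and we only need a vertex in each class that
is recoverable on $K_2$. For regular $a_2$, Lemma~\ref{lem:key} provides it.

So let $a_2$ be self-producing. By Lemma~\ref{lem:types}(3) and \eqref{eq:apart}, the
value $a_2$ occurs only in bags labeled $a_2$. A vertex $v\in V_x$ at which it occurs
is recoverable on $K_2=\{0,a_2\}$, with $\beta$ the identity. Hence $v=u_x$ by
Lemma~\ref{lem:sound}. Since $\pi(a_2)=\sum_xw(x,a_2)$, the value $a_2$ must occur at
every $u_x$.
\end{proof}

\section{Examples}\label{sec:examples}

In both examples $D=\{0,1,2\}$, and $\Gamma$ is the closure of one relation $R$ under
substitution of constants. We write tuples as strings.

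\begin{example}[from \cite{BM}]
Let $R=\{00,10,02\}$. The values $1$ and $2$ are weakly separable and produce
themselves, so $\ocsp(\Gamma)$ is FPT. Neither produces the other, so $D$ is a core,
and $(R,10,02)$ is a union counterexample. Thus $\ccsp(\Gamma)$ falls under
Lemma~\ref{lem:self}. Adding the tuples $20$ and $22$ to $R$ makes $2$ degenerate.
The core of $D$ is then $\{0,1\}$, and $\ccsp(\Gamma)$ is FPT.
\end{example}

\begin{example}
Let $P=\{00,11,12,22\}$ and $R=(P\times P)\setminus\{1212\}$. Both nonzero values are
regular, and $(R,1200,0012)$ is a union counterexample. Sending both nonzero values
to $1$, or both to $2$, is a contraction to a weakly separable subdomain. So
$\ocsp(\Gamma)$ is FPT, while $\ccsp(\Gamma)$ is W[1]-hard. This example shows the
role of the weights. If all bags had size $1$ and $p$ were even, we could solve
$I(G,D,w)$ regardless of the arcs, by giving $11$ to $p/2$ vertices and $22$ to
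another $p/2$. With our weights, \eqref{eq:mono} applied to $S=\{1,2\}$ excludes
both contractions.
\end{example}

\end{document}
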